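\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Interfacial Curvature and the Wavevector-Dependent Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extracting a wavevector-dependent surface tension $\sigma_\textup{eff}(q)$ from the structure factor of a liquid-gas interface requires the subtraction of a bulk background. Parry, Rasc\'on and Evans showed, for a double-parabola model, that this background contains a weighting length $\zeta(q)$, and argued that in general even the rigidity $K_\textup{eff}$, the coefficient of $q^2$ in $\sigma_\textup{eff}(q)$, may be ill-defined. We derive a sum rule, valid for general isotropic density functionals with short-ranged forces, which fixes the structure factor at this order without any subtraction. With the background weighted at the Gibbs dividing surface it reads $K_\textup{eff}=k+\sigma w^2$, where $k$ is the Helfrich rigidity of a liquid cylinder and $w$ is the width of the density profile. Equivalently, $K_\textup{eff}$ is the Helfrich rigidity averaged over all dividing surfaces. No such rule exists at the next order. For arbitrary asymmetric square-gradient and Sullivan models, we also show that the singularities of the structure factor force $\zeta$ to depend on $q$, and we determine its singular part.
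\end{abstract}

\maketitle

The interface between a liquid and its vapour is continually deformed by thermal fluctuations. At long wavelengths these are governed by the surface tension $\sigma$ alone, and are described very accurately by Capillary-Wave (CW) theory \cite{BLS,Weeks,Evans}. Much effort has gone into carrying this picture to molecular scales by letting the tension depend on the wavevector $q$ \cite{Mecke,Tarazona,Blokhuis09,Hofling15}. The outcome depends on how the interface is located and how bulk fluctuations are removed, and even the sign of the $q^2$ correction has been disputed. Here we show that, within density functional theory (DFT), this correction is determined exactly by the density profile and the thermodynamics of curved interfaces.\\

Let the profile $\rho(z)$ rise by $\Delta\rho=\rho_l-\rho_g$ from gas to liquid, and set $k_BT=1$. From the parallel Fourier transform $G(z,z';q)$ of the density-density correlation function one forms the local and total structure factors, $S(z;q)=\int dz'\,G(z,z';q)$ and $S(q)=\int_{-L_g}^{L_l}dz\,S(z;q)$, with $L_g$ and $L_l$ macroscopic. Parry, Rasc\'on and Evans \cite{PRE} define the effective tension through
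\begin{align}
S(q)&=\big(L_g+\zeta(q)\big)S_g+\big(L_l-\zeta(q)\big)S_l+S^{ex}(q),\nonumber\\
S^{ex}(q)&=\frac{(\Delta\rho)^2}{\sigma_\textup{eff}(q)\,q^2},
\label{sep}
\end{align}
where $S_g(q)$ and $S_l(q)$ are the bulk structure factors. The rigidity follows from $\sigma_\textup{eff}(q)=\sigma+K_\textup{eff}\,q^2+\cdots$. In a square-gradient model with a Double Parabola (DP) potential, they found that a consistent treatment of $G(z,z';q)$ and $S(z;q)$ gives
\begin{equation}
\zeta(q)=\kappa_l(q)^{-1}-\kappa_g(q)^{-1}.
\label{zetaDP}
\end{equation}
Here $\kappa_b(q)^2=\kappa_b^2+q^2$, and $\xi_b=1/\kappa_b$ is the correlation length of phase $b=g,l$. In that model $\zeta(0)$ coincides with the Gibbs dividing surface $Z_G$. They doubted that this would persist, and concluded that without an independent determination of $\zeta$ there may be no meaningful rigidity.

Later studies obtained $S(z;q)$ for square-gradient and Sullivan models by means of a resonance expansion \cite{Parry16,Parry19a}. For asymmetric fluids this gives very accurate approximations, but no natural division into bulk and interfacial parts \cite{Parry19b}. For scattering experiments and simulations, a specific model of the background has been proposed \cite{Hofling24}.\\

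A rigidity can also be defined without reference to fluctuations. The tension of an equilibrium liquid cylinder of equimolar radius $R$ has the Helfrich expansion \cite{Helfrich,BB}
\begin{equation}
\sigma(R)=\sigma-\frac{\delta\,\sigma}{R}+\frac{k}{2R^2}+\cdots,
\label{Helf}
\end{equation}
where $\delta$ is the Tolman length. Expressions for $k$ are known for square-gradient \cite{BB}, mean-field \cite{BvG} and weighted-density functionals \cite{Rehner}, and in terms of the direct correlation function of the curved interface \cite{Blokhuis13}. The work closest to ours is that of Blokhuis \cite{Blokhuis09}, who analysed $S(q)$ by adding a curvature correction to the fluctuating profile. There the correction is fixed by an auxiliary external field, and bulk fluctuations are added separately. The resulting rigidity depends on the field chosen \cite{ParryBoulter,BGB} and differs from $k$. We know of no earlier exact relation between $k$ and the full structure factor.

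Our main result is the sum rule
\begin{align}
S(q)={}&(L_g+Z_G)\,S_g+(L_l-Z_G)\,S_l+\frac{(\Delta\rho)^2}{\sigma q^2}\nonumber\\
&-\frac{(\Delta\rho)^2}{\sigma^2}\,\big(k+\sigma w^2\big)+\mathcal O(q^2),
\label{sumrule}
\end{align}
where
\begin{equation}
w^2=\frac{1}{\Delta\rho}\int\! dz\,(z-Z_G)^2\rho'(z).
\end{equation}
Every quantity on the right is a bulk property, a moment of the profile or a thermodynamic coefficient. No interface position is introduced and no background is chosen.\\

We consider any Grand Potential functional
\begin{equation}
\Omega[\rho]=\int\! d{\bf r}\,\big\{f({\bf r};[\rho])-\mu\rho({\bf r})\big\}
\label{functional}
\end{equation}
with the following properties.

(i) The free-energy density $f$ depends smoothly on the density near ${\bf r}$, through kernels of finite range or exponential decay. It is unchanged when ${\bf r}$ and the density are translated, rotated or reflected together.

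(ii) At coexistence there is a planar interface, with $\sigma>0$, which approaches two stable bulk phases exponentially. Its only zero mode is $\rho'(z)$, and this is separated by a gap from the other planar modes.

(iii) The profile of a large cylinder can be expanded in $1/R$, with coefficients that approach their bulk values exponentially. This is the usual basis of (\ref{Helf}).

Square-gradient, mean-field, weighted-density and fundamental-measure functionals are all of type (i). The profile need not be monotonic, and no symmetry between liquid and gas is assumed.

Take $Z_G=0$ and write $\langle u,v\rangle=\int dz\,uv$. The parallel Fourier transform of $\delta^2\Omega/\delta\rho\,\delta\rho$ is a symmetric operator $C(q)=C_0+q^2C_2+q^4C_4+\cdots$, with $C_0\rho'=0$ and $\sigma=\langle\rho',C_2\rho'\rangle$ \cite{TZ}. The Ornstein-Zernike equation is $C(q)\,S(z;q)=1$. By (ii), it can be solved by perturbation theory about a simple isolated eigenvalue:
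\begin{equation}
S(z;q)=\frac{\Delta\rho}{\sigma}\left(\frac{\rho'(z)}{q^2}+s_0(z)+q^2s_2(z)+\cdots\right).
\label{Laurent}
\end{equation}
At orders $q^0$ and $q^2$,
\begin{align}
C_0s_0+C_2\rho'&=\sigma/\Delta\rho,\label{o0}\\
C_0s_2+C_2s_0+C_4\rho'&=0.\label{o2}
\end{align}

Now write the profile of the cylinder as $\rho(z)+\rho_1(z)/R+\cdots$, where $z=R-r$. In \cite{SM} we show that $\rho_1$ also satisfies (\ref{o0}), and that
\begin{gather}
\int\! dz\,(\rho_1-\bar\rho_1)=-\tfrac12\Delta\rho\,w^2,\label{equi}\\
k=\langle\rho',C_4\rho'\rangle+\langle\rho',C_2\rho_1\rangle-\tfrac12\sigma w^2.\label{kform}
\end{gather}
A bar denotes the step function with the same bulk limits and its jump at $z=0$; the limits of $\rho_1$ are $\sigma S_b(0)/\Delta\rho$. For mean-field pair functionals, (\ref{kform}) reduces to Eq.~(37) of Ref.~\cite{BvG}. Our derivation shows that it follows from Euclidean invariance, whatever the form of $f$.

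Since $s_0$ and $\rho_1$ obey the same equation, $s_0=\rho_1+c\rho'$ for some constant $c$. Projecting (\ref{o2}) onto $\rho'$ and using (\ref{kform}) gives $c\,\sigma=-k-\sigma w^2/2$. Hence
\begin{equation}
S(z;q)=\frac{\Delta\rho}{\sigma}\left[\Big(\frac1{q^2}-\frac k\sigma-\frac{w^2}{2}\Big)\rho'(z)+\rho_1(z)\right]+\mathcal O(q^2).
\label{local}
\end{equation}
To this order, the local structure factor of the flat interface is therefore known at every $z$ from the properties of a large cylinder. Integrating (\ref{local}) and using (\ref{equi}) gives (\ref{sumrule}).\\

We can now interpret the separation (\ref{sep}). Comparison with (\ref{sumrule}) shows that, for any scheme,
\begin{equation}
K_\textup{eff}=k+\sigma w^2+\frac{\sigma^2\big(S_g(0)-S_l(0)\big)}{(\Delta\rho)^2}\,\big(\zeta(0)-Z_G\big).
\label{Keff}
\end{equation}
The first two terms have a simple meaning. If the dividing surface is placed at $Z$ rather than $Z_G$, the Helfrich rigidity becomes $k(Z)=k+\sigma(Z-Z_G)^2$ \cite{SM}. Thus
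\begin{equation}
k+\sigma w^2=\frac1{\Delta\rho}\int\! dZ\,\rho'(Z)\,k(Z).
\label{average}
\end{equation}
For a monotonic profile this is the uniform average of the Helfrich rigidity over all surfaces of constant density between $\rho_g$ and $\rho_l$. It singles out no dividing surface.

This supplies the independent determination called for in Ref.~\cite{PRE}. When the bulk compressibilities differ, the rigidity obtained from $S(q)$ equals the thermodynamic one (\ref{average}) {\it if and only if} $\zeta(0)=Z_G$. Any other convention merely adds the known last term of (\ref{Keff}). The sum rule also explains how the two routes can give rigidities of opposite sign: they differ by $\sigma w^2$.

Two solvable models provide checks. For the Landau quartic potential, $k=-(\pi^2-3)\sigma\xi^2/3$ \cite{BB} and $w^2=\pi^2\xi^2/3$. The sum is $K_\textup{eff}=\sigma\xi^2$, in agreement with the exact structure factor \cite{Parry19a}. For the asymmetric DP model, direct solution of the cylinder \cite{SM} gives
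\begin{equation}
k=-\frac\sigma4\big(\xi_g^2+\xi_g\xi_l+\xi_l^2\big),\qquad w^2=\xi_g^2+\xi_l^2.
\label{kDP}
\end{equation}
The sum is $\sigma(3\xi_g^2-\xi_g\xi_l+3\xi_l^2)/4$, precisely the rigidity found in Ref.~\cite{PRE} from the correlation function.\\

Next, we turn to the $q$ dependence of $\zeta$. Take $f=\frac12(\nabla\rho)^2+\phi(\rho)$, where $\phi$ is any smooth double well with $\kappa_b^2=\phi''(\rho_b)$ and, say, $\kappa_g>\kappa_l>0$. Then $S_b=\kappa_b(q)^{-2}$. Define
\begin{equation}
\zeta_*(q)=Z_G+\Big(\frac1{\kappa_l(q)}-\xi_l\Big)-\Big(\frac1{\kappa_g(q)}-\xi_g\Big).
\label{zetastar}
\end{equation}
For every choice of $\zeta(q)$, and for all $q$, we find \cite{SM}
\begin{equation}
S^{ex}(q)=S_gS_l\Big[M(q)+(\kappa_g^2-\kappa_l^2)\big(\zeta(q)-\zeta_*(q)\big)\Big],
\label{Sex}
\end{equation}
where $M(q)$ is an explicit integral over the interfacial region. Continued to complex $q$, the function $M$ is always bounded near the threshold $q^2=-\kappa_g^2$. It is also bounded near $q^2=-\kappa_l^2$, unless $C(q)$ happens to have a bounded null function (a half-bound state) exactly there. We set this case aside for the liquid threshold only.

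Singularities at imaginary $q$ control the decay of correlations with the distance $x$ along the interface. The pole of $S_b$ corresponds to a decay $x^{-1/2}e^{-\kappa_bx}$. A term $\kappa_b(q)^{-3}$ corresponds to $e^{-\kappa_bx}/2\pi\kappa_b$, which eventually exceeds the contribution of any finite slab of that phase. Such a term represents bulk fluctuations far from the interface, and belongs in the background. We therefore require that $S^{ex}$ be no more singular at the thresholds than the bulk structure factors.

By (\ref{Sex}), this holds {\it if and only if} $\zeta-\zeta_*$ is bounded at both thresholds. A constant $\zeta$ leaves a term $-\kappa_g(q)^{-3}$ in $S^{ex}$, and so fails for every asymmetric potential. All the schemes considered in Ref.~\cite{PRE} belong to the family
\begin{equation}
\zeta(q)=\zeta_0+\epsilon_l\,\kappa_l(q)^{-1}-\epsilon_g\,\kappa_g(q)^{-1}.
\label{family}
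\end{equation}
The threshold requirement fixes $\epsilon_l=\epsilon_g=1$, and $\zeta(0)=Z_G$ then fixes $\zeta_0$. Hence $\zeta_*$ is the unique acceptable member. It needs only $Z_G$ and the bulk correlation lengths as input, and reduces to (\ref{zetaDP}) in the DP model, where $Z_G=\xi_l-\xi_g$. The same conclusions hold for the non-local Sullivan model \cite{SM}.\\

Finally, the sum rule cannot be taken one order further. Add to a square-gradient functional the term
\begin{equation}
\frac\lambda2\int\! d{\bf r}\,\big|\nabla\rho\times\nabla\nabla^2\rho\big|^2,\qquad\lambda>0.
\label{extra}
\end{equation}
This leaves unchanged the bulk structure factors and the profiles and free energies of the planar interface and of cylinders and spheres of every radius. Nevertheless, it changes $S(q)$ by $-\lambda\sigma q^2+\mathcal O(q^4)$ \cite{SM}. If $\zeta(q)$ is built from the unchanged quantities, the $q^4$ coefficient of $\sigma_\textup{eff}(q)$ shifts by the arbitrary amount $\lambda\sigma^3/(\Delta\rho)^2$. Profiles, bulk structure and curvature thermodynamics thus determine $\sigma_\textup{eff}(q)$ through order $q^2$ and no further.\\

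In summary, for any functional satisfying (i)--(iii), the leading correction to the CW form of $S(q)$ is a thermodynamic quantity, the averaged Helfrich rigidity (\ref{average}). The two features of the DP weighting length, its $q$ dependence and its value $Z_G$ at $q=0$, both have a general origin.

Some limitations remain. Outside the family (\ref{family}), one may still add to $\zeta_*$ a function that vanishes at $q=0$ and is bounded at the thresholds, although this does not affect $K_\textup{eff}$. Dispersion forces, which produce logarithms in both $\sigma_\textup{eff}(q)$ and $\sigma(R)$ \cite{Mecke,BvG}, are not covered. Neither is CW broadening, which violates (ii), but a simple estimate suggests that the sum rule may survive it. Modes with $1/R<q<\Lambda$ add $\ln(R\Lambda)/2\pi\sigma$ to $w^2$. On a cylinder their stiffness is $\sigma(q^2-R^{-2})$, so they also add $-\ln(R\Lambda)/2\pi$ to $k$. The logarithms cancel in $k+\sigma w^2$. This is not a derivation, and a test of (\ref{sumrule}) by simulation would be valuable.

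\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\bf Supplementary Information}
\end{center}

Below we derive the general expression for $k$ and its dependence on the dividing surface, and solve the DP cylinder. We then establish the threshold behaviour of $S(q)$ and the effect of the term (\ref{extra}). Throughout, $\psi=\rho'$ and $\epsilon=1/R$.

\section{The expression for $k$}

\subsection{Expansion of the cylinder}

Let the axis be parallel to $y$ and pass through $(x,z)=(0,R)$. All densities are independent of $y$. The inward distance from the equimolar surface is
\begin{equation*}
n=R-\sqrt{x^2+(R-z)^2}=z-\tfrac12\epsilon x^2-\tfrac12\epsilon^2x^2z+\cdots.
\end{equation*}
The profile $P(n)=\rho(n)+\epsilon\rho_1(n)+\epsilon^2\rho_2(n)+\cdots$ therefore equals $\rho(z)+\epsilon u_1+\epsilon^2u_2+\cdots$, with
\begin{align}
u_1&=\rho_1-\tfrac12x^2\psi,\nonumber\\
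u_2&=\rho_2-\tfrac12x^2\rho_1'-\tfrac12x^2z\psi+\tfrac18x^4\psi'.
\label{u12}
\end{align}
Write $\mu=\mu_0+\epsilon\mu_1+\cdots$, with $\mu_0$ the coexistence value. The second derivative of $\Omega$ maps $e^{iqx}\psi$ to $e^{iqx}C(q)\psi$, and hence $x^2\psi$ to $-2C_2\psi$. At order $\epsilon$ the Euler-Lagrange equation is thus
\begin{equation}
C_0\rho_1+C_2\psi=\mu_1.
\label{EL1}
\end{equation}
Projection onto $\psi$ gives $\mu_1=\sigma/\Delta\rho$, so this is (\ref{o0}). In the bulk it gives $\rho_{1,b}=\mu_1S_b(0)$.

The equimolar condition is $\int dz\,(1-\epsilon z)(P-\bar P)=0$. At order $\epsilon$,
\begin{equation*}
\int\! dz\,(\rho_1-\bar\rho_1)=\int\! dz\,z\,(\rho-\bar\rho)=-\frac12\int\! dz\,z^2\psi,
\end{equation*}
which is (\ref{equi}).

Let $\omega(t)$ be the value of $f-\mu_0\rho+p_0$ at the point $x=0$, $z=t$, where $p_0$ is the coexistence pressure. The excess adsorption vanishes, so $\mu-\mu_0$ drops out of the tension:
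\begin{equation*}
\sigma(R)=\int\! dt\,(1-\epsilon t)\big(\omega(t)-\bar\omega(t)\big).
\end{equation*}
The bulk values are $\omega_b=\frac12\epsilon^2\mu_1\rho_{1,b}+\mathcal O(\epsilon^3)$. Denote by $A_t[u]$ and $B_t[u,v]$ the first and second variations of $\omega(t)$ about the planar profile. The $\epsilon^2$ term is then
\begin{equation}
\frac k2=\int\! dt\,\Big\{A_t[u_2]+\tfrac12B_t[u_1,u_1]-tA_t[u_1]-\tfrac12\mu_1\bar\rho_1\Big\}.
\label{k2}
\end{equation}

\subsection{Consequences of Euclidean invariance}

Translating the density along $z$ is equivalent to changing $t$. Rotating it about the point $(0,t)$ leaves $\omega(t)$ unchanged. Differentiating the infinitesimal form of each statement with respect to the density, in the direction $u(x,z)$, gives
\begin{align}
B_t[\psi,u]&=\partial_tA_t[u]-A_t[\partial_zu],\label{T}\\
B_t[x\psi,u]&=-A_t\big[x\,\partial_zu-(z-t)\,\partial_xu\big].\label{R}
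\end{align}

For functions $u(z)$ and $v(z)$, at least one of which decays, the definition of $C(q)$ reads
\begin{equation}
\langle v,C(q)u\rangle=\int\! dt\,B_t\big[ve^{-iqx},ue^{iqx}\big].
\label{CB}
\end{equation}
We also need this at $q=0$ with $u=v=\rho_1$, both sides being cut off at $\pm L$. The two sides then differ by end terms proportional to the bulk value of $B_t[z-t,1]$, which vanishes by reflection symmetry.

Lastly, suppose that $v(z)$ approaches linear functions of slopes $\beta_g$ and $\beta_l$ in the two phases. Then
\begin{equation}
\int\! dt\,A_t[v]=\tfrac12(\beta_lm_l-\beta_gm_g).
\label{E}
\end{equation}
Here $m_b$ is the bulk value of $A_t[(z-t)^2]$, which by isotropy is also that of $A_t[x^2]$.

To prove (\ref{E}), write $A_t[v]=\int dz\,a(t,z)v(z)$. The planar profile is stationary, so $\int dt\,a(t,z)=0$. Consequently $\int_{-L}^Ldt\,A_t[v]$ receives contributions only from $z$ near $\pm L$. Near $L$, the kernel is an even function $a_l(t-z)$ of zero integral, and $v(z)$ is weighted by $\Theta(L-z)$, where $\Theta(s)=\int_{-\infty}^sa_l$. The function $\Theta$ is odd and $\int ds\,s\,\Theta(s)=-m_l/2$, so this end contributes $\beta_lm_l/2$. The other end is treated in the same way.

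\subsection{Evaluation of $k$}

Insert (\ref{u12}) into (\ref{k2}) and write $k/2=I_0+I_1+I_2$, where
\begin{align*}
I_0=\int\! dt\,\big\{&\tfrac18A_t[x^4\psi']-\tfrac12A_t[(z-t)x^2\psi]\\
&+\tfrac18B_t[x^2\psi,x^2\psi]\big\},\\
I_1=\int\! dt\,\big\{&-\tfrac12A_t[x^2\rho_1']-\tfrac12B_t[\rho_1,x^2\psi]-tA_t[\rho_1]\big\},\\
I_2=\int\! dt\,\big\{&A_t[\rho_2]+\tfrac12B_t[\rho_1,\rho_1]-\tfrac12\mu_1\bar\rho_1\big\}.
\end{align*}

The $q^4$ term of (\ref{CB}) gives
\begin{align*}
\langle\psi,C_4\psi\rangle=\int\! dt\,\big\{&\tfrac1{12}B_t[\psi,x^4\psi]-\tfrac13B_t[x\psi,x^3\psi]\\
&+\tfrac14B_t[x^2\psi,x^2\psi]\big\}.
\end{align*}
From (\ref{T}) and (\ref{R}),
\begin{align*}
\int\! dt\,B_t[\psi,x^4\psi]&=-\int\! dt\,A_t[x^4\psi'],\\
B_t[x\psi,x^3\psi]&=-A_t[x^4\psi']+3A_t[(z-t)x^2\psi].
\end{align*}
Substitution shows that $\langle\psi,C_4\psi\rangle=2I_0$.

Similarly, the $q^2$ term of (\ref{CB}) gives
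\begin{align*}
\langle\rho_1,C_2\psi\rangle=\int\! dt\,\big\{&-\tfrac12B_t[\psi,x^2\rho_1]-\tfrac12B_t[\rho_1,x^2\psi]\\
&+B_t[x\psi,x\rho_1]\big\}.
\end{align*}
With $J=\rho_{1,l}m_l-\rho_{1,g}m_g$, the same two identities yield
\begin{align*}
\int\! dt\,B_t[\psi,x^2\rho_1]&=J-\int\! dt\,A_t[x^2\rho_1'],\\
B_t[x\psi,x\rho_1]&=-A_t[x^2\rho_1']+A_t[z\rho_1]-tA_t[\rho_1].
\end{align*}
By (\ref{E}), $\int dt\,A_t[z\rho_1]=J/2$. The terms in $J$ cancel, leaving $\langle\rho_1,C_2\psi\rangle=I_1$.

In $I_2$, the term in $\rho_2$ vanishes by (\ref{E}). Using (\ref{CB}), (\ref{EL1}) and (\ref{equi}) in turn,
\begin{equation*}
2I_2=\int\! dz\,\big(\rho_1C_0\rho_1-\mu_1\bar\rho_1\big)=-\tfrac12\sigma w^2-\langle\rho_1,C_2\psi\rangle.
\end{equation*}
Adding the three contributions gives (\ref{kform}).

\section{The influence of the dividing surface on $k$}

Per unit length, the excess grand potential of the cylinder over the gas is $-\pi R^2\Delta p+2\pi R\,\sigma(R)$, where $\Delta p$ is the difference between the bulk pressures. For the equimolar radius, the Gibbs adsorption equation gives $R\,\Delta p=d(R\sigma(R))/dR=\sigma+\mathcal O(\epsilon^2)$.

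The grand potential does not depend on the dividing surface. Choosing the radius $R'=R-d$ therefore defines a tension $\tilde\sigma$ with
\begin{align*}
R'\tilde\sigma&=R\,\sigma(R)+\tfrac12\Delta p\,(R'^2-R^2)\\
&=\sigma R'-\delta\,\sigma+\frac{k+\sigma d^2}{2R'}+\mathcal O(\epsilon^2).
\end{align*}
Thus $k(Z)=k+\sigma(Z-Z_G)^2$. A change of order $\epsilon$ in $d$ has no effect, so the result also applies to surfaces of constant density.

Equation (38) of Ref.~\cite{BvG} has the opposite sign. Their Eq.~(29) gives our sign once the $\epsilon^2$ coefficient of $\mu$ is allowed to change with the dividing surface.

\section{The cylinder in the DP model}

The two parabolas are $\kappa_b^2(\rho-\rho_b)^2/2$. Put $g=\Delta\rho/(\xi_g+\xi_l)$, so that $\sigma=g^2(\xi_g+\xi_l)/2$. In this section, $R$ and the planar origin are located where the density takes its matching value, so that $Z_G=\xi_l-\xi_g$.

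The profile differs from the bulk density by a multiple of the Bessel function $\mathrm{I}_0(\kappa_lr)$ inside and of $\mathrm{K}_0(\kappa_gr)$ outside. With $h=\mu-\mu_0$, continuity of the slope $\gamma$ at $R$ requires
\begin{equation*}
\gamma=(g+\xi_lh)\,\frac{\mathrm{I}_1(\kappa_lR)}{\mathrm{I}_0(\kappa_lR)}=(g-\xi_gh)\,\frac{\mathrm{K}_1(\kappa_gR)}{\mathrm{K}_0(\kappa_gR)}.
\end{equation*}
At large argument $y$, the two ratios are $1\mp1/2y-1/8y^2+\cdots$. Hence, to order $\epsilon^2$,
\begin{equation*}
h=g\big(\tfrac12\epsilon+\tfrac38Z_G\epsilon^2\big),\qquad\gamma=g\big(1-\tfrac38\xi_g\xi_l\epsilon^2\big).
\end{equation*}
Integration by parts gives the tension as $\frac12\gamma(\xi_g+\xi_l)(g+Z_Gh)$. Its rigidity is $k(0)=\frac34\sigma(Z_G^2-\xi_g\xi_l)$, and $k=k(0)-\sigma Z_G^2$ is the value in (\ref{kDP}). The value of $w^2$ follows from $\psi=g\,e^{-\kappa_b|z|}$.

\section{The separation of $S(q)$}

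\subsection{Square-gradient theory}

Here $C(q)=-\partial_z^2+q^2+V(z)$, with $V=\phi''(\rho(z))$. Choose the origin so that $Z_G=\xi_l-\xi_g$, and abbreviate $p_b=\kappa_b(q)$. Then $\zeta_*=1/p_l-1/p_g$. Write $V=\bar V+U$, where $\bar V$ steps from $\kappa_g^2$ to $\kappa_l^2$ at the origin and $U$ decays exponentially.

The bounded solution of $(-\partial_z^2+q^2+\bar V)s=1$ is the background found for the DP model in Ref.~\cite{PRE}. It can be written $s=v/p_gp_l$, with
\begin{equation}
v(z)=\begin{cases}
e^{p_gz}+p_l\,(1-e^{p_gz})/p_g&\text{if }z<0\\[.1cm]
e^{-p_lz}+p_g\,(1-e^{-p_lz})/p_l&\text{if }z>0.
\end{cases}
\label{v}
\end{equation}
Its integral is $(L_g+\zeta_*)S_g+(L_l-\zeta_*)S_l$.

The full local structure factor is $S=s-GUs$, where $G=C(q)^{-1}$. Therefore
\begin{equation*}
\int\! dz\,(S-s)=-\langle S,Us\rangle=S_gS_l\,M(q),
\end{equation*}
with
\begin{equation}
M(q)=-\langle v,Uv\rangle+\langle Uv,G\,Uv\rangle.
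\label{M}
\end{equation}
Since $S_g-S_l=(\kappa_l^2-\kappa_g^2)S_gS_l$, this proves (\ref{Sex}). For the DP model, $U=-(\kappa_g+\kappa_l)\delta(z)$, and (\ref{M}) reproduces the effective tension of Ref.~\cite{PRE}.

Now continue $q^2$ into the plane cut along $(-\infty,-\kappa_l^2]$, where $\mathrm{Re}\,p_b>0$, keeping $|q|$ bounded. Below, $c$ denotes constants independent of $q$. From (\ref{v}), $|v(z)|\le c(1+|z|)$.

For $z\le z'$ we have $G=f_-(z)f_+(z')/W$. Here $f_\pm$ are the Jost solutions of $C(q)f=0$, which behave as $e^{-p_lz}$ at $+\infty$ and $e^{p_gz}$ at $-\infty$ respectively, and $W$ is their Wronskian. They solve Volterra equations whose kernels obey $|\sinh(py)/p|\le y\,e^{y\,\mathrm{Re}\,p}$ for $y\ge0$. The standard iteration \cite{DT,CK} shows that they are continuous up to the cut, with
\begin{equation*}
|f_+(z)|\le\begin{cases}
c\,(1+|z|)\,e^{|z|\,\mathrm{Re}\,p_g}&\text{if }z<0\\
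c\,e^{-z\,\mathrm{Re}\,p_l}&\text{if }z>0,
\end{cases}
\end{equation*}
and the mirror-image bounds for $f_-$. It follows that
\begin{equation*}
|G(z,z';q)|\le c\,(1+|z|)(1+|z'|)/|W|.
\end{equation*}
As $U$ decays exponentially, $M$ is bounded near any threshold at which $W\ne0$.

At $q^2=-\kappa_g^2$, on either side of the cut, the equation is real and so is $f_-$. However, $p_l$ is imaginary and non-zero, so $f_+$ is linearly independent of its complex conjugate and cannot be a multiple of $f_-$. Hence $W\neq0$ for every asymmetric potential.

At $q^2=-\kappa_l^2$, the solution $f_-$ decays in the gas and $f_+$ tends to unity in the liquid. Thus $W=0$ exactly when there is a bounded null function, which is the case set aside in the main article.

\subsection{The Sullivan model}

This model combines a local free energy $f_h(\rho)$ with the attractive pair potential $-\alpha e^{-r}/4\pi r$. The function $H=f_h''(\rho)S(z;q)/(1+q^2)$ satisfies $(-\partial_z^2+q^2+V)H=1$, now with $V=1-\alpha/f_h''(\rho(z))$ \cite{Parry19b}. The limits of $V$ define $\kappa_b^2<1$. Eliminating $V$,
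\begin{equation*}
\alpha\,S(z;q)=(1+q^2)\big[(1+q^2)H-1-H''\big].
\end{equation*}
The term $H''$ integrates to zero. For any $\zeta(q)$, the excess parts are therefore related by $S^{ex}=(1+q^2)^2H^{ex}/\alpha$. The analysis above applies to $H$, and the prefactor does not vanish at either threshold. The condition on $\zeta$ is thus unchanged.

\section{The $q^4$ term of $\sigma_\textup{eff}(q)$}

The vector $\nabla\rho\times\nabla\nabla^2\rho$ vanishes for any planar, cylindrical or spherical profile. So, therefore, do the term (\ref{extra}) and its first variation. About a uniform state the term is quartic, and does not alter $S_b$.

About the planar interface, $\psi''=V\psi$. For a perturbation $u(z)e^{iqx}$, the linear part of the vector then has the single component
\begin{equation*}
iq\big[\psi\,(u''-q^2u)-\psi''u\big]e^{iqx}=-iq\,\psi\,(Cu)\,e^{iqx},
\end{equation*}
where $C=C(q)$ is the original operator. The new operator is $C+\lambda q^2C\psi^2C$. Substitution shows that the new local structure factor is
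\begin{equation*}
S_\lambda(z;q)=S(z;q)-\lambda q^2\,\psi\,\big(1+\lambda q^2\psi C\psi\big)^{-1}\psi.
\end{equation*}
The operator $\psi C\psi$ is non-negative, and $1-y\le(1+y)^{-1}\le1$ for $y\ge0$. Since $\langle\psi,\psi\rangle=\sigma$, integration gives
\begin{equation*}
0\le S_\lambda(q)-S(q)+\lambda\sigma q^2\le\lambda^2q^4\langle\psi^2,C\psi^2\rangle,
\end{equation*}
as stated in the main article.

\begin{thebibliography}{99}
\bibitem{BLS} F.P. Buff, R.A. Lovett and F.H. Stillinger, Phys. Rev. Lett. {\bf 15}, 621 (1965).
\bibitem{Weeks} J.D. Weeks, J. Chem. Phys. {\bf 67}, 3106 (1977).
\bibitem{Evans} R. Evans, Adv. Phys. {\bf 28}, 143 (1979).
\bibitem{Mecke} K.R. Mecke and S. Dietrich, Phys. Rev. E {\bf 59}, 6766 (1999).
\bibitem{Tarazona} P. Tarazona, R. Checa and E. Chac\'on, Phys. Rev. Lett. {\bf 99}, 196101 (2007).
\bibitem{Blokhuis09} E.M. Blokhuis, J. Chem. Phys. {\bf 130}, 014706 (2009).
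\bibitem{Hofling15} F. H\"ofling and S. Dietrich, EPL {\bf 109}, 46002 (2015).
\bibitem{PRE} A.O. Parry, C. Rasc\'on and R. Evans, Phys. Rev. E {\bf 91}, 030401(R) (2015).
\bibitem{Parry16} A.O. Parry, C. Rasc\'on and R. Evans, arXiv:1510.00314.
\bibitem{Parry19a} A.O. Parry and C. Rasc\'on, Nat. Phys. {\bf 15}, 287 (2019).
\bibitem{Parry19b} A.O. Parry and C. Rasc\'on, arXiv:1908.10622.
\bibitem{Hofling24} F. H\"ofling and S. Dietrich, arXiv:2311.06425.
\bibitem{Helfrich} W. Helfrich, Z. Naturforsch. C {\bf 28}, 693 (1973).
\bibitem{BB} E.M. Blokhuis and D. Bedeaux, Mol. Phys. {\bf 80}, 705 (1993).
\bibitem{BvG} E.M. Blokhuis and A.E. van Giessen, J. Phys.: Condens. Matter {\bf 25}, 225003 (2013). Equation numbers refer to arXiv:1304.6557.
\bibitem{Rehner} P. Rehner, A. Aasen and \O. Wilhelmsen, arXiv:1911.06179.
\bibitem{Blokhuis13} E.M. Blokhuis, J. Chem. Phys. {\bf 138}, 194711 (2013).
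\bibitem{ParryBoulter} A.O. Parry and C.J. Boulter, J. Phys.: Condens. Matter {\bf 6}, 7199 (1994).
\bibitem{BGB} E.M. Blokhuis, J. Groenewold and D. Bedeaux, Mol. Phys. {\bf 96}, 397 (1999).
\bibitem{TZ} D.G. Triezenberg and R. Zwanzig, Phys. Rev. Lett. {\bf 28}, 1183 (1972).
\bibitem{SM} See the Supplementary Information following the main article.
\bibitem{DT} P. Deift and E. Trubowitz, Commun. Pure Appl. Math. {\bf 32}, 121 (1979).
\bibitem{CK} A. Cohen and T. Kappeler, Indiana Univ. Math. J. {\bf 34}, 127 (1985).
\end{thebibliography}

\end{document}
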